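\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tE}{\tilde{\Delta}_E}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tR}{\mathring{\tilde{R}}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Stability of Einstein warped products\\[2mm] over higher-dimensional bases}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Kr\"oncke's stability criteria for Einstein cones to warped products whose base has higher dimension. B\"ohm's complete Ricci-flat metric on $\R^{p+1}\times M^q$ is shown to be stable exactly when its asymptotic cone is stable and $(p,q)\neq(2,7)$. This gives complete stable Ricci-flat manifolds with full holonomy in every dimension at least ten. We prove corresponding criteria for negative Einstein metrics, and a reduction theorem for arbitrary bases when the fibre has dimension at least nine and the warping function is subharmonic.
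\end{abstract}

\section{Introduction}
The Einstein operator of an Einstein manifold acts on symmetric $2$-tensors by $\Delta_E=\nabla^*\nabla-2\mathring{R}$, where $\mathring{R}h_{ij}=R_{iklj}h^{kl}$. Consider the inequality
\begin{equation}\label{stab}
Q(h):=\int\big(|\nabla h|^2-2\langle\mathring{R}h,h\rangle\big)\,dV\geq C\|h\|_{L^2}^2
\end{equation}
for compactly supported, divergence-free $h$ with $\int\trace h\,dV=0$. As in \cite{Kro17}, the manifold is \emph{stable} if it holds with $C=0$, \emph{strictly stable} if it holds with some $C>0$, and \emph{unstable} if it fails for $C=0$. We write $\Delta_E\geq C$ for the stronger statement that \eqref{stab} holds for all compactly supported $h$.

Throughout, $(M,g)$ is a closed connected manifold of dimension $q\geq2$ with $\ric_g=k(q-1)g$, $k\in\{0,1\}$. We let $\kappa$ be the smallest eigenvalue of its Einstein operator on $TT$-tensors (trace-free and divergence-free tensors). If there are no such tensors, conditions on $\kappa$ are void.

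Building on work of Hall, Haslhofer and Siepmann \cite{HHS14}, Kr\"oncke \cite[Theorems 1.1--1.3]{Kro17} proved the following. For $k=0$, the metric $dr^2+e^{2r}g$ is stable if and only if $g$ is. For $k=1$, each of the cones $dr^2+r^2g$ and $dr^2+\sinh^2(r)g$ is stable if and only if $\kappa\geq-\frac14(q-1)^2$. Sine-cones and cosh-cylinders were treated later in \cite{Kro16,Kro20}; see also the survey \cite{SS25}. In all these results the base is an interval, and the cones are singular unless $M$ is the round sphere.

For bases of higher dimension, the known results mostly concern instability. Compact warped products are studied in \cite{GHP03,BHM16,Ver26}, and the Schwarzschild--Tangherlini metrics on $\R^2\times M$ are unstable \cite{Del26,Ozu26}. Closest to our subject, Angenent and Knopf \cite{AK25} proved that B\"ohm's Ricci-flat metric on $\R^{p+1}\times S^q$ has infinitely many unstable directions if $p+q\leq8$. Negative modes of these metrics had been observed in \cite{GHP03}.

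Our first theorem allows any base. A tensor on a warped product $(B\times M,g_B+f^2g)$ is called \emph{basic} if it has the form $\sigma+uf^2g$, with a symmetric $2$-tensor $\sigma$ and a function $u$ on $B$.

\begin{thm}\label{thmgeneral}
Let $(\tM,\tg)=(B\times M,g_B+f^2g)$ be an Einstein manifold of nonpositive scalar curvature, not necessarily complete. Suppose that $q\geq9$ and $\trace_{g_B}\nabla^2f\geq0$. Then $\tE\geq0$ if and only if $Q$ is nonnegative on compactly supported basic tensors and
\begin{equation}\label{eigcond}
\int_B\big(|\nabla\varphi|^2+\kappa f^{-2}\varphi^2\big)f^q\,dV_{g_B}\geq0\qquad\text{for all }\varphi\in C^\infty_c(B).
\end{equation}
\end{thm}

For $f=e^r$, $r$ or $\sinh r$ on an interval, the condition on basic tensors always holds (Remark \ref{reminterval}), and \eqref{eigcond} is Kr\"oncke's eigenvalue condition.

Our main results settle both conditions for rotationally symmetric bases $\R^{p+1}$, with no restriction on $q$. Let $p\geq2$ and $n=p+q$. For $\varepsilon\geq0$ and $b>0$, with $(k,\varepsilon)\neq(0,0)$, there is a unique complete smooth Einstein metric
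\begin{equation}\label{boehm}
\tg_{\varepsilon,b}=dr^2+a(r)^2g_{S^p}+f(r)^2g,\qquad \ric=-n\varepsilon\,\tg_{\varepsilon,b},\qquad f(0)=b,
\end{equation}
on $\R^{p+1}\times M$; see \cite{Boh99} and Section \ref{secode}. We call these the \emph{B\"ohm metrics}. For $\varepsilon=0$, the parameter $b$ only changes the scale.

\begin{thm}\label{thmflatfibre}
Let $k=0$ and $p,q\geq2$. The metrics $\tg_{1,b}$ are stable for all $b>0$ if and only if $(M,g)$ is stable. In that case they are strictly stable, with $\tE\geq n-2$.
\end{thm}

\begin{thm}\label{thmricciflat}
Let $k=1$ and $p,q\geq2$. The Ricci-flat metric $\tg_{0,1}$ is stable if and only if
\begin{equation}\label{cond}
p+q\geq9,\qquad (p,q)\neq(2,7),\qquad \kappa\geq-\frac{(q-1)(p+q-1)}{4}.
\end{equation}
In that case $\tE\geq0$.
\end{thm}

\begin{thm}\label{thmnegative}
Let $k=1$ and $p,q\geq2$. If \eqref{cond} holds, then every metric $\tg_{1,b}$ is strictly stable, with $\tE\geq n-1$. If \eqref{cond} fails, then $\tg_{1,b}$ is unstable for all sufficiently small $b$.
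\end{thm}

At $p=0$, the bound on $\kappa$ in \eqref{cond} is the one in \cite{Kro17}. It tends to $-\infty$ with $p$, so every closed positive Einstein manifold is the fibre of a complete stable Ricci-flat warped product. To our knowledge, no Ricci-flat B\"ohm metric was previously known to be stable. The stable ones have full holonomy, so the parallel spinor argument of \cite{DWW05} does not apply to them. The instability for $(p,q)=(2,7)$ also appears to be new, and it cannot be detected on the asymptotic cone. We do not know whether $q\geq9$ is needed in Theorem \ref{thmgeneral}.

As in \cite{Kro17} and in the physics literature \cite{GH02,IK03}, we split tensors according to their type along the fibre. The use of Hardy inequalities and of the test tensors $\varphi f^2\gamma$ follows \cite{HHS14,Kro17}. The new difficulty lies in the basic tensors. On the rotationally symmetric ones, we write $\tE$ as a cooperative system and find a positive solution. This is modelled on the Jacobi field of dilations of a minimal hypersurface lying on one side of a cone, cf.\ \cite{HS85}. The other basic tensors are controlled by a decomposition of the Weyl tensor.

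Section \ref{section2} contains a lower bound for $Q$ on a general warped product. The four theorems are proved in Section \ref{section3}, and examples follow in Section \ref{section4}.

Our sign conventions are those of \cite{Kro17}. Thus $R_{ijji}$ is a sectional curvature, $\Delta=\nabla^*\nabla$, $\delta$ is the negative divergence or the codifferential, $\delta^*\omega$ is the symmetric part of $\nabla\omega$, and $\Delta_H=d\delta+\delta d$. Objects belonging to $\tg$ carry a tilde.

\section{The Einstein operator over a general base}\label{section2}
On an Einstein manifold of dimension $N$ with $\ric=\lambda g$, let $L\omega$ be the trace-free part of $\delta^*\omega$. We use the standard identities (cf.\ \cite[Section 2]{Kro17})
\begin{equation}\label{comm}
\begin{gathered}
\Delta_E(ug)=(\Delta u-2\lambda u)g,\qquad \Delta_E\delta^*=\delta^*(\Delta_H-2\lambda),\\
\delta L=\tfrac12\delta d+\tfrac{N-1}{N}d\delta-\lambda .
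\end{gathered}
\end{equation}
They imply $\Delta_EL=L(\Delta_H-2\lambda)$ and $\delta\Delta_E=(\Delta_H-2\lambda)\delta$. In particular, multiples of $g$, tensors $L\omega$ and $TT$-tensors of compact support are mutually $Q$-orthogonal.

The first lemma lets us ignore the gauge condition when proving instability. Its proof clears the denominators in the usual $TT$-projection. For related results on compactly supported $TT$-tensors, see \cite{DK24,Del26}.

\begin{lem}\label{lemTT}
Consider a complete Einstein manifold with $\lambda\leq0$, bounded curvature and positive injectivity radius. If $\Delta_E\geq0$ fails, then $Q$ is negative on some compactly supported $TT$-tensor.
\end{lem}
\begin{proof}
Put $T=\frac{N-1}{N}\delta d+\frac12d\delta-\lambda$ and $\pi(t)=\frac{t}{2N}\big((N-1)t+(N-2)\lambda\big)$. By \eqref{comm},
\[
\delta LT=\big(\tfrac12\Delta_H-\lambda\big)\big(\tfrac{N-1}{N}\Delta_H-\lambda\big)=\pi(\Delta_H-2\lambda).
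\]
So if $h$ is trace-free with compact support, then $\Pi h=\pi(\Delta_E)h-LT\delta h$ is a compactly supported $TT$-tensor. Since $\lambda\leq0$, we have $Q(L\omega)=((\Delta_H-2\lambda)\omega,\delta L\omega)_{L^2}\geq0$. Hence $Q(\Pi h)\leq Q(\pi(\Delta_E)h)$.

The operator $\Delta_E$ is essentially self-adjoint, and it is nonnegative on multiples of $g$. By assumption, there is therefore a trace-free $h\neq0$ in the spectral subspace of a compact interval in $(-\infty,0)$. As $\pi$ has no negative zero, $Q(\pi(\Delta_E)h)<0$. All derivatives of the curvature are bounded, because the metric is Einstein. By elliptic estimates $h\in H^5$, and $h$ is an $H^5$-limit of smooth compactly supported trace-free tensors $h_j$. Then $Q(\Pi h_j)<0$ for large $j$.
\end{proof}

\begin{lem}\label{lemfibre}
Every one-form $\omega$ on $(M,g)$ satisfies
\[
\|\nabla\omega\|^2\geq k\|\omega\|^2+\|L\omega\|^2,\qquad Q(L\omega)\geq-k(q-2)\|L\omega\|^2 .
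\]
If $k=0$, then also $Q(L\omega)\geq\|\delta L\omega\|^2$.
\end{lem}
\begin{proof}
By \eqref{comm} and $\frac12\leq\frac{q-1}q$, we have $\|L\omega\|^2\leq\frac{q-1}{q}((\Delta_H-kq)\omega,\omega)$. Hence $\Delta_H\geq kq$, and the first inequality follows from $\Delta_H-kq=\nabla^*\nabla-k$. The second follows from $\Delta_EL=L(\Delta_H-2k(q-1))$ by expanding $\omega$ in eigenforms. If $k=0$, then
\[
Q(L\omega)=\tfrac12\|\delta d\omega\|^2+\tfrac{q-1}{q}\|d\delta\omega\|^2\geq\|\delta L\omega\|^2.\qedhere
\]
\end{proof}

Now let $\tg=g_B+f^2g$ satisfy $\ric_{\tg}=-\Lambda\tg$ with $\Lambda\geq0$. We write $\nabla$ for covariant derivatives along $B$, and put $D=f^{-1}\nabla^g$, $\alpha=d\log f$ and $S=f^{-1}\nabla^2f$. Integrals are taken with respect to $dV_{\tg}=f^qdV_{g_B}dV_g$ unless stated otherwise. The Einstein equations read
\begin{equation}\label{einstein}
\ric_{g_B}=qS-\Lambda g_B,\qquad E:=k(q-1)f^{-2}+\Lambda=\trace S+(q-1)|\alpha|^2 .
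\end{equation}
The second one says that $f^{-q}\operatorname{div}(f^q\alpha)=E$. Expanding $\int|\nabla\phi+t\alpha\otimes\phi|^2\geq0$ and integrating by parts gives the Hardy inequality
\begin{equation}\label{hardy}
\int|\nabla\phi|^2\geq\int\big(tE-t^2|\alpha|^2\big)|\phi|^2,\qquad t\in\R,
\end{equation}
for compactly supported tensors $\phi$ of any type. Only the derivative in the direction of $\alpha$ is needed on the left.

Let $e_i,e_j$ denote members of a $g_B$-orthonormal frame, and $e_l,e_m,e_s$ members of a $g$-orthonormal frame. We write the components of a symmetric tensor $h$ in the frame $(e_i,f^{-1}e_l)$ as
\[
h_{ij}=\sigma_{ij},\qquad h_{il}=\beta_{il},\qquad h_{lm}=u\delta_{lm}+\gamma_{lm},\qquad\trace\gamma=0,
\]
and regard $\sigma,\beta,u,\gamma$ as tensors on $(B\times M,g_B+g)$. Put $\eta_l=\alpha_i\beta_{il}$ and $S(\beta,\beta)=S_{ij}\beta_{il}\beta_{jl}$. On each fibre, split $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is a $TT$-tensor and $\gamma_2\in\operatorname{im}L$.

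Evaluating $\sigma$ and $u$ at a fixed point $\xi\in M$ gives a basic tensor $h_\xi$. Let $\overline{Q}(h)$ be the mean value of $Q(h_\xi)$ over $\xi\in M$. Note that $\|h\|^2$ is the mean value of $\|h_\xi\|^2$ plus $\|\gamma_1\|^2+\|\gamma_2\|^2+2\|\beta\|^2$.

\begin{prop}\label{propmain}
If $E\geq8|\alpha|^2$, then every compactly supported $h$ satisfies
\begin{equation}\label{mainineq}
Q(h)\geq\overline{Q}(h)+\int\big(|\nabla\gamma_1|^2+\kappa f^{-2}|\gamma_1|^2\big)+\Lambda\|\gamma_2\|^2+2\int J(\beta),
\end{equation}
where
\[
J(\beta)=|\nabla\beta|^2+\big(kf^{-2}-3|\alpha|^2\big)|\beta|^2+\Big(q-2-\frac8q\Big)|\eta|^2-2S(\beta,\beta).
\]
\end{prop}
\begin{proof}
Along $B$, the connection $\tn$ acts on the components as $\nabla$. Along $M$,
\begin{equation}\label{covder}
\begin{aligned}
\tn_lh_{ij}&=D_l\sigma_{ij}-\alpha_i\beta_{jl}-\alpha_j\beta_{il},\\
\tn_lh_{im}&=D_l\beta_{im}+\delta_{lm}(\sigma_{ij}\alpha_j-u\alpha_i)-\alpha_i\gamma_{lm},\\
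\tn_lh_{ms}&=\delta_{ms}D_lu+D_l\gamma_{ms}+\delta_{lm}\eta_s+\delta_{ls}\eta_m .
\end{aligned}
\end{equation}
With $h^0=\sigma+uf^2g$, the curvature formulas for warped products give
\[
\langle\tR h,h\rangle=\langle\tR h^0,h^0\rangle+2S(\beta,\beta)+|\alpha|^2|\gamma|^2+f^{-2}\langle\mathring{R}\gamma,\gamma\rangle .
\]
We square \eqref{covder}, counting the middle line twice, and integrate by parts on $M$. The terms $|\alpha|^2|\gamma|^2$ cancel, and we obtain
\begin{equation}\label{exact}
\begin{aligned}
Q(h)=\overline{Q}(h)&+\int\Big(|\nabla\gamma|^2+f^{-2}\langle\Delta_E\gamma,\gamma\rangle\Big)\\
&+2\int\Big(|\nabla\beta|^2+|\alpha|^2|\beta|^2+(q+2)|\eta|^2-2S(\beta,\beta)\Big)\\
&+\int\Big(|D\sigma|^2-8D_l\sigma_{ij}\,\alpha_i\beta_{jl}\Big)+\int\Big(q|Du|^2+8\langle Du,\eta\rangle\Big)\\
&+\int\Big(2|D\beta|^2-8\langle\gamma,D\eta\rangle\Big).
\end{aligned}
\end{equation}
By completing squares, the two integrands in the third line are at least $-8(|\alpha|^2|\beta|^2+|\eta|^2)$ and $-\frac{16}{q}|\eta|^2$.

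Let $L$ act on the fibre index of $\beta$. We have $\int\langle\gamma,D\eta\rangle=\int f^{-1}\langle\gamma_2,L\eta\rangle$ and $|L\eta|\leq|\alpha||L\beta|$. By Lemma \ref{lemfibre}, the last line of \eqref{exact} is at least
\[
\int\Big(2kf^{-2}|\beta|^2+2f^{-2}|L\beta|^2-8f^{-1}|\alpha||\gamma_2||L\beta|\Big)\geq\int\Big(2kf^{-2}|\beta|^2-8|\alpha|^2|\gamma_2|^2\Big).
\]
The terms containing $\beta$ now add up to $2J(\beta)$.

The first integral in \eqref{exact} splits into the contributions of $\gamma_1$ and $\gamma_2$. That of $\gamma_1$ is estimated by the definition of $\kappa$. By Lemma \ref{lemfibre}, all terms containing $\gamma_2$ together are at least
\[
\int\Big(|\nabla\gamma_2|^2-\big(k(q-2)f^{-2}+8|\alpha|^2\big)|\gamma_2|^2\Big).
\]
This is at least $\Lambda\|\gamma_2\|^2$ by \eqref{hardy} with $t=4$, because $4E-16|\alpha|^2\geq E+8|\alpha|^2$.
\end{proof}

The identity \eqref{exact} needs no assumption on $E$. If $\gamma$ is an $L^2$-normalized $TT$-eigentensor of $M$ for $\kappa$ and $\varphi\in C_c^\infty(B)$, then $\varphi f^2\gamma$ is a $TT$-tensor on $\tM$ by \eqref{covder}, and
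\begin{equation}\label{test}
Q(\varphi f^2\gamma)=\int_B\big(|\nabla\varphi|^2+\kappa f^{-2}\varphi^2\big)f^q\,dV_{g_B}.
\end{equation}

\section{Proofs of the main results}\label{section3}
\subsection{Arbitrary bases}
\begin{proof}[Proof of Theorem \ref{thmgeneral}]
The two conditions are necessary by \eqref{test}. Suppose that they hold. By \eqref{einstein}, $E\geq(q-1)|\alpha|^2\geq8|\alpha|^2$, so Proposition \ref{propmain} applies. The first two terms in \eqref{mainineq} are nonnegative, the second by expansion in eigentensors. It remains to prove $\int J(\beta)\geq0$.

Fixing a point of $M$ and the index $l$, we may treat $\beta$ as a one-form on $B$, with $\eta=\langle\alpha,\beta\rangle$, and integrate against $f^qdV_{g_B}$. Put $\theta=f^{-q}\operatorname{div}(f^q\beta)$. We have $S=\nabla\alpha+\alpha\otimes\alpha$ and $\ric_{g_B}-q\nabla\alpha=q\,\alpha\otimes\alpha-\Lambda g_B$. Integration by parts and the weighted Bochner formula therefore give
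\begin{align*}
\int S(\beta,\beta)&=\int\big(\eta^2-\eta\theta-\beta_i\alpha_j\nabla_i\beta_j\big),\\
0&=\int\big(\theta^2-\nabla_i\beta_j\nabla_j\beta_i-q\eta^2+\Lambda|\beta|^2\big),\\
0&=\int\big(E|\beta|^2+2\alpha_i\beta_j\nabla_i\beta_j\big).
\end{align*}
Insert the first identity into $\int J(\beta)$, and add $\frac15$ times the second and $\frac{11}5$ times the third. If $\Theta^+$ and $\Theta^-$ are the symmetric and skew parts of $\nabla\beta$, the new integrand is
\begin{align*}
&\tfrac45|\Theta^+|^2+\tfrac{32}5\Theta^+(\alpha,\beta)+\tfrac65|\Theta^-|^2+\tfrac{12}5\Theta^-(\alpha,\beta)+\tfrac15\theta^2+2\eta\theta\\
&\qquad+\big(kf^{-2}+\tfrac15\Lambda+\tfrac{11}5E-3|\alpha|^2\big)|\beta|^2+\big(\tfrac45q-4-\tfrac8q\big)\eta^2 .
\end{align*}
The symmetric and skew parts of $\alpha\otimes\beta$ have squared norms $\frac12(|\alpha|^2|\beta|^2\pm\eta^2)$. So the first line is at least
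\[
-\tfrac{32}5\big(|\alpha|^2|\beta|^2+\eta^2\big)-\tfrac35\big(|\alpha|^2|\beta|^2-\eta^2\big)-5\eta^2=-7|\alpha|^2|\beta|^2-\tfrac{54}{5}\eta^2 .
\]
Since $q\geq9$, we have $kf^{-2}+\frac15\Lambda\geq\frac{E}{q-1}\geq|\alpha|^2$, and the second line is at least $\frac{78}5|\alpha|^2|\beta|^2+\frac{11}5\eta^2$. The sum is at least $\frac{43}5(|\alpha|^2|\beta|^2-\eta^2)\geq0$.
\end{proof}

\subsection{The B\"ohm metrics}\label{secode}
For a metric of the form \eqref{boehm}, put
\[
x=\frac{a'}a,\quad y=\frac{f'}f,\quad H=px+qy,\quad v=a^pf^q,\quad A_1=\frac{p-1}{a^2},\quad A_2=\frac{k(q-1)}{f^2}.
\]
Thus $\alpha=y\,dr$, $\Lambda=n\varepsilon$ and $E=A_2+n\varepsilon$. The Einstein equations are
\begin{equation}\label{ode}
(vx)'=(A_1+n\varepsilon)v,\qquad (vy)'=(A_2+n\varepsilon)v,\qquad H'=n\varepsilon-px^2-qy^2,
\end{equation}
and they imply
\begin{equation}\label{constraint}
pA_1+qA_2+n(n-1)\varepsilon=H^2-px^2-qy^2 .
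\end{equation}
They depend on $M$ only through $q$ and $k$. We take the following local fact from \cite{Boh98,EW00}: there is a unique solution with $a(0)=f'(0)=0$, $a'(0)=1$ and $f(0)=b$ that defines a smooth metric near $r=0$, and it depends continuously on $(\varepsilon,b)$.

By \eqref{ode}, $x,y>0$ and $H'\leq n\varepsilon-H^2/n$. Hence $H$, $x$, $y$ and, by \eqref{constraint}, $A_1,A_2$ are bounded away from $r=0$. So the solution exists for all $r$, and the metric is complete with bounded curvature. Since $a$ and $f$ increase, the volumes of unit balls are bounded below, and hence so is the injectivity radius. Lemma \ref{lemTT} therefore applies to all B\"ohm metrics.

Define functions $\mu$ and $\nu$ by $f''/f=\varepsilon+\mu$ and $xy=\varepsilon+\mu+\nu$. Then \eqref{ode} gives
\begin{equation}\label{xy}
x'=\varepsilon-\tfrac qp\mu-x^2,\qquad y'=\varepsilon+\mu-y^2,\qquad E=\varepsilon+\mu+pxy+(q-1)y^2 .
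\end{equation}

\begin{lem}\label{lemmunu}
If $x>y$ on $(0,\infty)$, then $\mu,\nu>0$ on $(0,\infty)$.
\end{lem}
\begin{proof}
From \eqref{xy} we get $(xy)'=-\frac npy\mu-(x+y)\nu$. Differentiating the formula for $E$ and using $E'=-2y(E-n\varepsilon)$, we find
\[
(f^n\mu)'=p(x-y)f^n\nu,\qquad \big(a^{p+1}f^{1-p}\nu\big)'=\tfrac{n(p-1)}p\,y\,a^{p+1}f^{1-p}\mu .
\]
Moreover $\nu(0)=0$ and $(p+1)\mu(0)=A_2(0)+(q-1)\varepsilon>0$. As long as $\mu>0$, the second equation gives $\nu>0$, and then $f^n\mu$ increases by the first. So $\mu$ has no zero.
\end{proof}

Call $(p,q)$ \emph{admissible} if $n\geq9$ and $(p,q)\neq(2,7)$. The next lemma is a phase plane argument in the spirit of \cite{Boh98,Boh99}, where the change of behaviour between $n\leq8$ and $n\geq9$ already plays a role.

\begin{lem}\label{lemmonotone}
\begin{itemize}
\item[(i)] If $k=0$, or if $k=1$ and $(p,q)$ is admissible, then $x>y$ and $A_1>A_2$ on $(0,\infty)$.
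\item[(ii)] Let $k=1$ and $\varepsilon=0$. If $x>y$ on $(0,\infty)$, then $(p,q)$ is admissible. Moreover, $f\to\infty$ and $A_2/y^2\to n-1$ as $r\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{diff}
\big(v(x-y)\big)'=(A_1-A_2)v,
\end{equation}
which settles the case $k=0$. Let $k=1$, and let a dot denote the derivative with respect to $\tau=\log f$. Put $Y=x/y-1$, $Z=A_1/A_2-1$ and $G=A_2/y^2$. Then \eqref{ode} and \eqref{constraint} yield
\begin{equation}\label{YZ}
\begin{gathered}
\dot Y=-G(Y-Z)-n\varepsilon y^{-2}Y,\qquad \dot Z=-2Y(1+Z),\\
(n+pZ)G+n(n-1)\varepsilon y^{-2}=p(p-1)Y^2+2p(n-1)Y+n(n-1).
\end{gathered}
\end{equation}
Where $Y,Z>0$, the quotient $\rho=Z/Y$ satisfies $\dot\rho=-2(1+Z)+\rho(1-\rho)G+n\varepsilon y^{-2}\rho$. Eliminating $G$ gives
\begin{equation}\label{rho}
(n+p\rho Y)\dot\rho=P(\rho,Y)+n\varepsilon y^{-2}\rho\big(1+(n-1)\rho+p\rho Y\big)\geq P(\rho,Y),
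\end{equation}
where
\begin{align*}
P(\rho,Y)={}&p\rho\big[p-1-(p+1)\rho\big]Y^2+2\rho\big[p(n-1)(1-\rho)-n-p\big]Y\\
&+n\big[(n-1)\rho(1-\rho)-2\big].
\end{align*}
Set $\rho_*=\frac12$ if $p\geq3$ and $\rho_*=\frac13$ if $p=2$. Then
\begin{equation}\label{barrier}
P(\rho_*,Y)=\begin{cases}\frac{p(p-3)}4Y^2+\frac{(p-3)(n-3)+n-9}{2}Y+\frac{n(n-9)}4,&p\geq3,\\[1mm] \frac29(n-10)(Y+n),&p=2.\end{cases}
\end{equation}
As $r\to0$, we have $x\sim1/r$ and $y\sim E(0)r/(p+1)$. Hence $Y,Z\to\infty$ and
\[
\rho(0+)=\frac{p-1}{p+1}\cdot\frac{E(0)}{A_2(0)}\geq\frac{p-1}{p+1}\geq\rho_* .
\]

(i) Let $(0,r_1)$ be the maximal interval on which $Y,Z>0$. By admissibility, $P(\rho_*,Y)\geq0$ there. We claim that $\rho\geq\rho_*$ for small $r$. This is clear unless $\rho(0+)=\rho_*=\frac{p-1}{p+1}$. In that case $\partial_\rho P<0$ for $\rho$ near $\rho_*$ and $Y$ large. So for small $r$, $\rho<\rho_*$ implies $\dot\rho>0$. A value below $\rho_*$ would then force $\rho(0+)<\rho_*$, which proves the claim.

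By \eqref{rho} and ODE comparison, $\rho\geq\rho_*$ on all of $(0,r_1)$. If $r_1$ were finite, \eqref{diff} would give $Y(r_1)>0$, and hence $Z(r_1)\geq\rho_*Y(r_1)>0$. Thus $r_1=\infty$.

(ii) By Lemma \ref{lemmunu}, $f$ is convex, so $\tau\to\infty$. For small $r$ we have $Y>Z$, since $\rho(0+)<1$. This inequality persists, because $\dot Y-\dot Z>0$ wherever $Y=Z$. So $Y>0$ and $Z>-1$ both decrease. After eliminating $G$, \eqref{YZ} is an autonomous planar system, and $(Y,Z)$ converges to one of its equilibria with $Y\geq0$ and $Z\geq-1$. The only such equilibrium is $(0,0)$. Hence $Z>0$, $0<\rho<1$, $G\to n-1$, and
\[
\dot\rho=(n-1)\rho(1-\rho)-2+o(1)\qquad(\tau\to\infty).
\]
If $n\leq8$, then $\limsup\dot\rho\leq-\frac14$, which contradicts $\rho>0$.

If $(p,q)=(2,7)$, then $\rho(0+)=\frac13$, $P(\frac13,Y)<0$, and equality holds in \eqref{rho}. The comparison argument of (i), with the inequalities reversed, gives $\rho\leq\frac13$ everywhere. Then $\limsup\dot\rho\leq-\frac29$, again a contradiction.
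\end{proof}

\begin{rem}
The polynomial \eqref{barrier} vanishes identically for $(p,q)=(3,6)$ and $(2,8)$. These are two of the integrable cases found by Dancer and Wang \cite{DW99}, and they suggested the choice of $\rho_*$.
\end{rem}

We next describe the curvature. Let $F_1,F_2$ be orthogonal subspaces of a tangent space, of dimensions $m_1,m_2\geq2$. Let $W(F_1,F_2)$ be the algebraic curvature tensor whose curvature operator is $\frac{m_2}{m_1-1}$ on $\Lambda^2F_1$, $\frac{m_1}{m_2-1}$ on $\Lambda^2F_2$, $-1$ on $F_1\wedge F_2$, and zero on the orthogonal complement. If $h$ has diagonal blocks $s_i\,\mathrm{id}+h^\circ_i$ on $F_i$, with $h_i^\circ$ trace-free, and mixed block $h_{12}$, then
\begin{equation}\label{W}
\begin{aligned}
\langle\mathring Wh,h\rangle&=m_1m_2(s_1-s_2)^2+2|h_{12}|^2-\tfrac{m_2}{m_1-1}|h_1^\circ|^2-\tfrac{m_1}{m_2-1}|h_2^\circ|^2\\
&\leq(m_1+m_2)|h|^2 .
\end{aligned}
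\end{equation}
Put $W_1=W(T\R^{p+1},TM)$ and $W_2=W(TS^p,TM)$. Let $I$ be the tensor of constant curvature one, and let $W_g=R_g-kI_g$ on $M$. In orthonormal frames,
\begin{equation}\label{curv}
\tilde R=-\varepsilon I+\mu W_1+\nu W_2+f^{-2}W_g .
\end{equation}
Indeed, after subtracting $f^{-2}W_g$, both curvature operators are scalar on each of the five types of coordinate planes. They agree on $\partial_r\wedge TM$ and $TS^p\wedge TM$ by the definition of $\mu$ and $\nu$. The Ricci tensor, which is the same on both sides, determines the other three values.

Suppose now that $x>y$. Then $x^2\geq xy=\varepsilon+\mu+\nu$. Evaluating \eqref{curv} on $\Lambda^2TS^p$ and using Lemma \ref{lemmunu} gives
\begin{equation}\label{sphere}
pa^{-2}=p(x^2-\varepsilon)+q\mu+\tfrac{pq}{p-1}\nu\geq n(\mu+\nu).
\end{equation}
Moreover, $E-(n-3)y^2\geq\varepsilon+\mu+2xy$ by \eqref{xy}. So \eqref{hardy} with $t=n-3$ yields
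\begin{equation}\label{hardy2}
\int|\nabla_{\partial_r}\phi|^2\geq(n-3)\int(3\varepsilon+3\mu+2\nu)|\phi|^2 .
\end{equation}

\subsection{Ricci-flat fibres}
\begin{proof}[Proof of Theorem \ref{thmflatfibre}]
By \eqref{comm} and Lemma \ref{lemfibre}, $(M,g)$ is stable if and only if $\kappa\geq0$. Since $k=0$, the functions $a$ and $f/b$ do not depend on $b$. If $\kappa<0$, then \eqref{test} is negative for any fixed $\varphi\neq0$ and small $b$.

Let $\kappa\geq0$. On multiples of $\tg$ we have $\tE\geq2n$, so we may take $h$ trace-free. By Lemma \ref{lemfibre}, $(\Delta_E\gamma,\gamma)\geq\|\delta\gamma\|^2$ on each fibre. The last line of \eqref{covder} gives
\begin{align*}
&\int\Big(\sum_{l,m,s}(\tn_lh_{ms})^2-2f^{-2}\langle\mathring W_g\gamma,\gamma\rangle\Big)\\
&\qquad\geq\int\Big(q|Du|^2+f^{-2}|\delta\gamma|^2+4\langle Du-f^{-1}\delta\gamma,\eta\rangle+2(q+1)|\eta|^2\Big)\geq0,
\end{align*}
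because $2(q+1)\geq4+4/q$. By \eqref{W} and \eqref{curv}, it follows that
\[
Q(h)\geq\int\Big(|\tn_{\partial_r}h|^2-\big(2+2(n+1)\mu+2n\nu\big)|h|^2\Big).
\]
Here $\mu,\nu\geq0$ by Lemmas \ref{lemmunu} and \ref{lemmonotone}. Since $E=n$, \eqref{xy} reads $(p+1)\mu+p\nu=(q-1)(1-y^2)$. As $p\geq2$, this gives $2(n+1)\mu+2n\nu\leq n(q-1)(1-y^2)$. Finally, \eqref{hardy} with $t=q$ shows that
\[
Q(h)\geq\int\big(n-2+(pq-n)y^2\big)|h|^2\geq(n-2)\|h\|^2.\qedhere
\]
\end{proof}

\subsection{Positive fibres: stability}
We begin with the \emph{radial} tensors $h=h_0\,dr^2+h_1a^2g_{S^p}+h_2f^2g$, where the $h_i$ are functions of $r$. These are the $O(p+1)$-invariant basic tensors. We have
\[
|\tn h|^2=(h_0')^2+p(h_1')^2+q(h_2')^2+2px^2(h_0-h_1)^2+2qy^2(h_0-h_2)^2 .
\]
The mixed sectional curvatures are $-x'-x^2$, $-y'-y^2$ and $-xy$. With $\ell=-\partial_r^2-H\partial_r+2n\varepsilon$, the Einstein condition thus gives (cf.\ \cite[Section 6]{AK25})
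\begin{equation}\label{radial}
\begin{aligned}
(\tE h)_0&=\ell h_0-2px'(h_0-h_1)-2qy'(h_0-h_2),\\
(\tE h)_1&=\ell h_1+2x'(h_0-h_1)-2qxy(h_1-h_2),\\
(\tE h)_2&=\ell h_2+2y'(h_0-h_2)+2pxy(h_1-h_2).
\end{aligned}
\end{equation}
On the differences $U=h_0-h_2$ and $V=h_1-h_2$, the operator $\tE$ therefore acts by
\begin{equation}\label{coop}
\mathcal L\begin{pmatrix}U\\V\end{pmatrix}=\begin{pmatrix}\ell U-2\big(px'+(q+1)y'\big)U+2p(x'-xy)V\\ \ell V-2(x'+nxy)V+2(x'-y')U\end{pmatrix}.
\end{equation}
Let $w(r)$ be the smooth function on $\tM$ that solves
\begin{equation}\label{w}
w''+Hw'=(n+1)\varepsilon w+p+1,\qquad w(0)=w'(0)=0 .
\end{equation}
Then $w''(0)=1$. The Hessian $\tn^2w$ is radial, with components $(w'',xw',yw')$. By \eqref{comm}, $\tE\tn^2w=(n-1)\varepsilon\tn^2w$.

\begin{rem}\label{reminterval}
If the base is an interval, the same computation shows that a basic tensor satisfies $Q(h)=\int\big((h_0')^2+q(h_2')^2+2\Lambda|h|^2-2qy'(h_0-h_2)^2\big)$. This is nonnegative whenever $\log f$ is concave, as it is for $f=e^r$, $r$ and $\sinh r$.
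\end{rem}

\begin{lem}\label{lemradial}
Let $k=1$ and let $(p,q)$ be admissible. Then $Q(h)\geq(n-1)\varepsilon\|h\|^2$ for all compactly supported trace-free radial tensors $h$.
\end{lem}
\begin{proof}
By Lemmas \ref{lemmunu} and \ref{lemmonotone} and by \eqref{xy},
\[
x'-xy<\varepsilon-xy<0,\qquad x'-y'=-\tfrac np\mu-(x^2-y^2)<0 .
\]
So both off-diagonal coefficients in \eqref{coop} are negative.

The functions $U_*=w''-yw'$ and $V_*=(x-y)w'$ satisfy $\mathcal L(U_*,V_*)=(n-1)\varepsilon(U_*,V_*)$. We claim that they are positive for $r>0$. Differentiating \eqref{w} gives
\[
U_*'+(H+y)U_*=\big(px(x-y)-\mu\big)w' .
\]
By \eqref{diff}, $x'-y'=A_1-A_2-H(x-y)$. Comparing this with the formula for $x'-y'$ above, we get $\frac np\mu<H(x-y)<nx(x-y)$. So the coefficient of $w'$ is positive. Since $U_*(0)=1$, it follows that $U_*>0$ as long as $w'>0$. But $(w'/f)'=U_*/f$, so $w'$ has no positive zero. This proves the claim.

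The set $\{r=0\}$ has codimension $p+1\geq3$. By approximation in $H^1$, we may thus assume that $h$ is supported in an interval $[r_1,r_2]\subset(0,\infty)$. Let $\lambda$ be the lowest Dirichlet eigenvalue of $\tE$ on trace-free radial tensors over this interval, and let $(U,V)\neq0$ be the differences of an eigentensor. Put
\[
c=\max_{[r_1,r_2]}\max\{|U|/U_*,\,|V|/V_*\}>0 .
\]
After changing the sign of the eigentensor if necessary, both components of $c(U_*,V_*)-(U,V)$ are nonnegative, and one of them vanishes at an interior point. Apply $\mathcal L$ and evaluate that component at that point. The result is nonpositive, by the sign of the off-diagonal coefficients. It also equals $(n-1)\varepsilon-\lambda$ times the positive number $cU_*$ or $cV_*$. Hence $\lambda\geq(n-1)\varepsilon$.
\end{proof}

\begin{lem}\label{lembasic}
Let $k=1$ and let $(p,q)$ be admissible. Then $Q(h)\geq(n-1)\varepsilon\|h\|^2$ for all compactly supported basic tensors $h$.
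\end{lem}
\begin{proof}
On multiples of $\tg$ we have $\tE\geq2n\varepsilon$. Averaging over $O(p+1)$ is an orthogonal projection that commutes with $\tE$. By Lemma \ref{lemradial}, we may therefore assume that $h=\sigma+uf^2g$ is trace-free and has average zero.

Let $\sigma^\circ$ be the trace-free part of $\sigma$, and put
\[
z=\sqrt{\frac{(p+1)q}{n+1}}\,\Big(\frac{\trace\sigma}{p+1}-u\Big).
\]
Then $|h|^2=z^2+|\sigma^\circ|^2$ and $|\tn h|^2\geq|\nabla z|^2+|\nabla\sigma^\circ|^2$. The function $z$ has mean zero on each sphere $\{r=\mathrm{const}\}$, and the first nonzero eigenvalue of $S^p$ is $p$. So \eqref{sphere} and \eqref{hardy2} give
\begin{equation}\label{grad}
\int|\tn h|^2\geq\int\Big((n-3)(3\varepsilon+3\mu+2\nu)|h|^2+n(\mu+\nu)z^2\Big).
\end{equation}

By \eqref{curv}, $\langle\tR h,h\rangle=\varepsilon|h|^2+\mu\langle\mathring W_1h,h\rangle+\nu\langle\mathring W_2h,h\rangle$. The identity in \eqref{W} shows that $\langle\mathring W_1h,h\rangle\leq(n+1)z^2$. Since $\sigma^\circ(\partial_r,\partial_r)^2\leq\frac p{p+1}|\sigma^\circ|^2$, it also shows that
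\begin{align*}
2\langle\mathring W_2h,h\rangle&\leq2pq\Big(\frac{\trace\sigma}{p+1}-\frac{\sigma^\circ(\partial_r,\partial_r)}p-u\Big)^2\leq\frac2{p+1}\Big(\sqrt{p(n+1)}\,|z|+\sqrt q\,|\sigma^\circ|\Big)^2\\
&\leq c\,\big((3n-6)z^2+(2n-6)|\sigma^\circ|^2\big).
\end{align*}
The last step is the Cauchy--Schwarz inequality, with
\[
(p+1)c=\frac{2p(n+1)}{3(n-2)}+\frac q{n-3}=p+1+\frac{3-p}{n-3}-\frac{p(n-8)}{3(n-2)} .
\]
If $p\geq3$, then $c\leq1$. If $p=2$, then $n\geq10$, so the last two fractions are at most $\frac17$ and at least $\frac16$, respectively. Again $c\leq1$.

Thus the terms with $\nu$ in \eqref{grad} absorb $2\nu\langle\mathring W_2h,h\rangle$. The terms with $\mu$ absorb $2\mu\langle\mathring W_1h,h\rangle$, since $4n-9\geq2(n+1)$. We are left with $Q(h)\geq(3n-11)\varepsilon\|h\|^2\geq(n-1)\varepsilon\|h\|^2$.
\end{proof}

\begin{prop}\label{propstable}
If $k=1$ and \eqref{cond} holds, then $\tE\geq(n-1)\varepsilon$ for every metric $\tg_{\varepsilon,b}$.
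\end{prop}
\begin{proof}
By Lemmas \ref{lemmunu} and \ref{lemmonotone} and by \eqref{xy}, $E\geq\varepsilon+(n-1)y^2$. So Proposition \ref{propmain} applies. We bound each term in \eqref{mainineq} from below by $(n-1)\varepsilon$ times the corresponding part of $\|h\|^2$. For $\overline Q(h)$ this is Lemma \ref{lembasic}, and for $\gamma_2$ it holds because $\Lambda=n\varepsilon$.

For $\gamma_1$, we use \eqref{hardy} with $t=\frac{n-1}2$ and the bound on $\kappa$:
\[
tE-t^2y^2+\kappa f^{-2}\geq\frac{n-1}4(E+\varepsilon)+\kappa f^{-2}\geq\frac{n^2-1}4\,\varepsilon\geq(n-1)\varepsilon .
\]

For $\beta$, note that the eigenvalues of $S$ are $\varepsilon+\mu\leq xy$ and $xy$. Also $q-2-8/q\geq-4$ and $|\eta|^2\leq y^2|\beta|^2\leq xy|\beta|^2$. Hence $J(\beta)\geq|\nabla\beta|^2-9(\varepsilon+\mu+\nu)|\beta|^2$. Since $n\geq9$, \eqref{hardy2} gives
\[
\int J(\beta)\geq(3n-18)\varepsilon\|\beta\|^2\geq(n-1)\varepsilon\|\beta\|^2.\qedhere
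\]
\end{proof}

\subsection{Positive fibres: instability}
\begin{lem}\label{lemglue}
Let $k=1$ and $\varepsilon=0$. If $x(r_0)=y(r_0)$ for some $r_0>0$, then $\tE\geq0$ fails.
\end{lem}
\begin{proof}
Let $w$ be as in \eqref{w}, and put $h^-=\tn^2w-\frac{p+1}{n+1}\tg$. On $\{r>0\}$, let $h^+$ be the Hessian of a radial harmonic function with derivative $1/v$. Its components are $v^{-1}(-H,x,y)$. Both $h^-$ and $h^+$ are radial $TT$-tensors, and $\tE h^\pm=0$ by \eqref{comm}.

At $r_0$, both tensors are trace-free with $h_1=h_2$, so their components are multiples of $(-n,1,1)$. As $h^+(r_0)\neq0$, there is a constant $c$ with $h^-(r_0)=ch^+(r_0)$. Define a locally Lipschitz tensor by $h=h^-$ for $r\leq r_0$ and $h=ch^+$ for $r\geq r_0$. Let $j=(h^--ch^+)'(r_0)$. Integration by parts gives
\[
Q(h,\phi)=\operatorname{vol}(\{r=r_0\})\,\langle j,\phi(r_0)\rangle
\]
for compactly supported radial Lipschitz tensors $\phi$, where $Q(\cdot,\cdot)$ is the bilinear form of $Q$.

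We have $j\neq0$. Otherwise $h^-=ch^+$ on $(0,\infty)$, by uniqueness for the system \eqref{radial}. This is impossible, because $|h^-|$ has a finite nonzero limit at $r=0$, whereas $|h^+|\to\infty$.

On the other hand, $\langle j,h(r_0)\rangle=0$. Indeed, a divergence-free radial tensor satisfies $h_0'=-px(h_0-h_1)-qy(h_0-h_2)$, so $j_0=0$. As $j$ is trace-free, also $pj_1+qj_2=0$.

For $R>r_0$, let $\chi_R(r)$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$ and satisfy $|\chi_R'|\leq2/R$. Since $|h^+|^2v\leq2H^2/v$ is bounded for $r\geq r_0$,
\[
Q(\chi_Rh)=Q(h,\chi_R^2h)+\int(\chi_R')^2|h|^2=O(1/R).
\]
Choose $\phi$ with $Q(h,\phi)\neq0$. As $R\to\infty$, $Q(\chi_Rh+t\phi)$ tends to $2tQ(h,\phi)+t^2Q(\phi)$, which is negative for a suitable $t$. Smoothing $\chi_Rh+t\phi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmricciflat}]
If \eqref{cond} holds, then $\tE\geq0$ by Proposition \ref{propstable}. Conversely, suppose that $\tg_{0,1}$ is stable. Then $\tE\geq0$ by Lemma \ref{lemTT}. Since $x>y$ near $r=0$, Lemma \ref{lemglue} gives $x>y$ everywhere. By Lemma \ref{lemmonotone}(ii), $(p,q)$ is admissible, and $G=A_2/y^2\to n-1$ as $\tau=\log f\to\infty$.

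By \eqref{ode}, $\frac d{d\tau}\log(vy)=G$. For $\psi\in C_c^\infty(\R)$ and large $\tau_0$, insert $\varphi=(vy)^{-1/2}\psi(\tau-\tau_0)$ into \eqref{test}. Up to the factor $\operatorname{vol}(S^p)$, the result is
\[
\int_\R\Big[\Big(\dot\psi-\frac{G(\tau+\tau_0)}2\psi\Big)^2+\frac{\kappa\,G(\tau+\tau_0)}{q-1}\psi^2\Big]d\tau .
\]
Letting $\tau_0\to\infty$, we obtain
\[
\int_\R\Big[\dot\psi^2+\Big(\frac{(n-1)^2}4+\frac{(n-1)\kappa}{q-1}\Big)\psi^2\Big]d\tau\geq0
\]
for all $\psi$. This forces $\kappa\geq-\frac14(q-1)(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnegative}]
The first statement is Proposition \ref{propstable}. If \eqref{cond} fails, then by Theorem \ref{thmricciflat} there is a compactly supported $h$ with $Q(h)<0$ for $\tg_{0,1}$. We may take its support in $\{r>0\}$. As $b\to0$, the rescaled metrics $b^{-2}\tg_{1,b}\cong\tg_{b^2,1}$ converge smoothly to $\tg_{0,1}$ on this support. So $\tE\geq0$ fails for small $b$, and Lemma \ref{lemTT} gives instability.
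\end{proof}

\section{Examples}\label{section4}
In this section $k=1$. The metric $\tg_{0,1}$ is asymptotic to the Ricci-flat cone over the product $S^p\times M$ with the metric $\frac{p-1}{n-1}g_{S^p}+\frac{q-1}{n-1}g$, see \cite{Boh99}.

\begin{thm}
The Ricci-flat B\"ohm metric on $\R^{p+1}\times M^q$ is stable if and only if its asymptotic cone is stable and $(p,q)\neq(2,7)$.
\end{thm}
\begin{proof}
The Einstein operator of the product preserves the three blocks of a symmetric tensor. It is nonnegative on the mixed block. On each diagonal block it is bounded below by the Einstein operator of the corresponding factor. By \eqref{comm}, it is therefore at least $\min\{-2(n-1),\frac{n-1}{q-1}\kappa\}$.

This minimum is attained by a $TT$-tensor, namely the trace-free combination of the two metrics or a $TT$-eigentensor of $M$. By \cite[Theorem 1.2]{Kro17}, the cone is stable if and only if the minimum is at least $-\frac14(n-1)^2$. This means $n\geq9$ and $\kappa\geq-\frac14(q-1)(n-1)$. Now apply Theorem \ref{thmricciflat}.
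\end{proof}

For instance, the Ricci-flat B\"ohm metrics on $\R^8\times S^2$ and $\R^3\times S^7$ are asymptotic to the same stable cone. The first is stable and the second is unstable.

\begin{thm}\label{thmclasses}
Let $(p,q)$ be admissible. Suppose that $(M,g)$ is K\"ahler, has nonnegative sectional curvature, or carries a real Killing spinor. Then $\tg_{0,1}$ is stable and all $\tg_{1,b}$ are strictly stable. For an arbitrary $(M,g)$, the same holds for all sufficiently large $p$.
\end{thm}
\begin{proof}
In the first two cases $\kappa\geq-2(q-1)$, and in the third $\kappa\geq-\frac14(q-1)^2$; see \cite[Section 4]{Kro17} and \cite{GHP03}. Each of these bounds implies the one in \eqref{cond}, since $n\geq9$. For fixed $M$, condition \eqref{cond} holds once $p$ is large.
\end{proof}

Thus $\R^6\times S^2\times S^2$ carries a complete stable Ricci-flat metric, although the cone over $S^2\times S^2$ is unstable \cite{HHS14}.

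\begin{thm}
For every $N\geq10$, the simply connected manifold $\R^{N-2}\times S^2$ carries a complete, asymptotically conical Ricci-flat metric with $\Delta_E\geq0$ and holonomy group $SO(N)$.
\end{thm}
\begin{proof}
The pair $(N-3,2)$ is admissible, so $\tE\geq0$ for $\tg_{0,1}$ by Theorems \ref{thmclasses} and \ref{thmricciflat}. For any admissible pair, \eqref{curv} and Lemma \ref{lemmunu} show that the curvature operator is invertible on $T\R^{p+1}\wedge TM$, with eigenvalues $-\mu$ and $-\mu-\nu$. This subspace therefore lies in the holonomy algebra, and it generates $\mathfrak{so}(n+1)$.
\end{proof}

\end{document}
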